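\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

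\begin{document}

\title[The defining polynomial for binary factor analysis]{A Solution to the Implicitization Challenge\\ for Binary Factor Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Factor analysis, restricted Boltzmann machines, Hadamard products, resultants}

\begin{abstract}
We give a closed formula for the defining polynomial of the binary factor analysis model with four observed and two hidden variables. This completes the solution of a problem of Drton, Sturmfels and Sullivant. Cueto, Tobis and Yu had found the degree, $110$, and the Newton polytope, but not the polynomial. Up to explicit powers of a Pfaffian and of three determinants, it is the resultant of two binary quartics divided by the resultant of three bilinear forms. The formula comes from the larger model in which the hidden variables interact. A general tensor has exactly four representations in that model, and they are found from a linear system and one quartic equation.
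\end{abstract}

\maketitle

\section{Introduction}

Algebraic statistics regards a model with a polynomial parameterization as an algebraic variety, and asks for its equations. For graphical models with hidden variables these are hard to find, even when the graph is small. This paper treats a standard test case, the \emph{binary factor analysis model} $\mathcal F_{4,2}$.

The graph of this model is $K_{2,4}$. It has four observed and two hidden binary nodes, and we sum over the states of the hidden ones. In machine learning, $\mathcal F_{4,2}$ is known as a restricted Boltzmann machine. Its Zariski closure is a hypersurface $\cM\subset\pr^{15}$.

\begin{problem}[{\cite[Problem 7.7]{LAS}}]
Determine the degree of $\cM$ and the polynomial that defines it.
\end{problem}

Cueto, Tobis and Yu \cite{CTY} showed by a large tropical computation that the degree is $110$ and that the Newton polytope has $17\,214\,912$ vertices. The polynomial remained out of reach of interpolation: there are more than $5\cdot10^{12}$ monomials of the right multidegree. Later work on restricted Boltzmann machines determined their dimension \cite{CMS,MM}, the inequalities for three observed and two hidden nodes \cite{SM}, and identifiability in a range of cases \cite{OV}. To our knowledge, the equation of $\cM$ has not been found.

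Our main result (Theorem~\ref{thm:main}) states that this equation is
\[
F=\frac{\epsilon^{15}\,\Res(\Phi,\Psi)}{(L_1L_2L_3)^3\,\Res(m_1,m_2,m_3)}.
\]
Here $L_1,L_2,L_3$ are the determinants of the three flattenings and $\epsilon$ is a $6\times6$ Pfaffian. The binary quartics $\Phi,\Psi$ and the bilinear forms $m_i$ are written out in Section~\ref{sec:formula}. The division is exact, and no determinant larger than $8\times8$ is involved. We do not expand $F$ into monomials. The degree found in \cite{CTY} enters only in the last step of the proof, and the rest uses no machine computation.

To obtain the formula, we add an edge between the hidden nodes. A general tensor has exactly four representations in the enlarged model (Theorem~\ref{thm:four}), and they correspond to the roots of $\Phi$. The form $\Psi$ detects whether the new edge carries no interaction.

Several ingredients come from earlier work. The expansion of a Hadamard product into rank one terms is the starting point of \cite{OV}. The determinants $L_i$ and the covariants $b_{ij}$ used below are classical; see \cite{LT}. Dividing a resultant by an extraneous factor goes back to Macaulay; see \cite{GKZ}. The six-dimensional space $W$ of Section~\ref{sec:linear} was suggested by the geometry of Fano fourfolds of genus nine in \cite{DM,Han}, although we use no result of those papers.

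In Section~\ref{sec:model} we describe the model through sums of four rank one tensors and put such sums in a normal form. In Section~\ref{sec:linear} we encode each sum by a point on a quartic in $\pr^5$, and the constraints of the model become four linear equations and one quartic equation. In Section~\ref{sec:equation} we state the formula and prove it by identifying all extraneous factors of the resultant.

\section{Geometry of the model}\label{sec:model}

We write $p=(p_x)_{x\in\{0,1\}^4}$ for a tensor in $(\CC^2)^{\otimes4}$. We write $\bar x$ for the complement of $x$, and $\centerdot$ for the entrywise product. The variety $\cM$ is the closure of the set of tensors $(A_0+A_1)\centerdot(A_0'+A_1')$, where the four summands have rank one. We use the following fact about it.

\begin{theorem}[{\cite[Theorem 4.2]{CTY}}]\label{thm:CTY}
The variety $\cM$ is an irreducible hypersurface of degree $110$.
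\end{theorem}

Expanding the product gives $p=T_0+T_1+T_2+T_3$, with $T_h$ of rank one and $T_0\centerdot T_3=T_1\centerdot T_2$. An edge between the hidden nodes relaxes this equality as follows.

\begin{definition}
A \emph{parallelogram decomposition} of $p$ is an expression $p=T_0+\dots+T_3$ in which the $T_h$ have rank one and no zero entries, and $T_0\centerdot T_3$ is proportional to $T_1\centerdot T_2$.
\end{definition}

Let $[\,,]$ be the determinant on $\CC^2$, and let $(\,,)$ be its fourth tensor power, a symmetric form. On $\fs=\mathfrak{sl}_2$ put $\langle y,y'\rangle=-\frac12\tr(yy')$ and $y\times y'=\frac12(yy'-y'y)$. Thus $\langle y,y\rangle=\det y$. An element of $\fs$ with subscript $i$ acts on the $i$th tensor factor. For $i\ne j$, define $b_{ij}\colon\fs\to\fs$ by
\[
\langle y_i,b_{ij}y_j\rangle=\tfrac12(p,y_iy_jp).
\]
Let $P_{ij|kl}$ be the flattening with rows $(x_i,x_j)$ and columns $(x_k,x_l)$, in lexicographic order. Put
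\[
L_1=\det P_{23|14},\quad L_2=\det P_{31|24},\quad L_3=\det P_{12|34},\quad V=L_1L_2L_3 .
\]
These satisfy $L_1+L_2+L_3=0$ \cite{LT}.

A \emph{marking} of $p$ is a quadruple $\tau_1,\dots,\tau_4\in\CC^2$ such that $\det P_{ij|kl}=[\tau_i,\tau_j][\tau_k,\tau_l]$ for every ordering of the indices. The \emph{standard marking} is
\[
\tau_1=(1,0),\quad\tau_2=(1,L_3),\quad\tau_3=(1,-L_2),\quad\tau_4=(0,1).
\]
If $V\neq0$, all markings have the same cross ratio. Hence any two differ by $\tau_i\mapsto s_ig\tau_i$, with $g\in\SL_2$ and $s_1s_2s_3s_4=1$.

We now set up the normal form. Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. Let $\sigma_0=I$ and
\[
\sigma_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&\ii\\\ii&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}\ii&0\\0&-\ii\end{pmatrix},
\]
so that $\sigma_a\sigma_b=\sigma_c$ and $\sigma_a^2=-I$. For $v=(\alpha,\beta)$, the numbers $n_a=[v,\sigma_av]$ are
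\[
n_1=-(\alpha^2+\beta^2),\qquad n_2=\ii(\alpha^2-\beta^2),\qquad n_3=-2\ii\alpha\beta .
\]
Their squares add up to zero. The cross ratio of the points $\sigma_hv\in\pr^1$ is $-n_1^2/n_2^2$, up to the choice of convention. So every ordered set of four distinct points is projectively equivalent to one of this form.

Let $\cA$ be the variety of quadruples $(T_0,\dots,T_3)$ of rank one tensors that give four distinct points in each factor $\pr^1$, and whose sum $p$ has $V\neq0$. It is irreducible of dimension $20$. Up to the action of $\SL_2^4$, each point of $\cA$ has the \emph{normal form}
\begin{equation}\label{eq:normal}
T_h=w_h\,\sigma_hv_1\otimes\sigma_hv_2\otimes\sigma_hv_3\otimes\sigma_hv_4,\qquad w_0w_1w_2w_3=1 .
\end{equation}
Let $\rho_1,\rho_2$ be the coordinates on $\CC^2$, and put $\rho_3=-\rho_1-\rho_2$. Set
\begin{gather*}
n_{ai}=[v_i,\sigma_av_i],\qquad \rho_{ai}=n_{ai}^2\ne0,\qquad \tau_i=(\rho_{1i},\rho_{2i}),\qquad\nu_a=\textstyle\prod_in_{ai},\\
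M_a=\nu_a(w_bw_c+w_0w_a),\qquad N_a=\nu_a(w_bw_c-w_0w_a).
\end{gather*}
Then $\rho_a(\tau_i)=\rho_{ai}$ and $M_a^2-N_a^2=4\prod_i\rho_{ai}$. Let $R_a$ be the $3\times3$ matrix whose $a$th row and column are zero and whose remaining block is $\left(\begin{smallmatrix}M_a&N_a\\N_a&M_a\end{smallmatrix}\right)$.

We identify the $i$th copy of $\fs$ with $\CC^3$ by $u\mapsto\sum_a u_an_{bi}n_{ci}\sigma_a$. The form $\langle\,,\rangle$ then has matrix $K(\tau_i)$, where
\[
K(\tau)=\diag(\rho_2\rho_3,\ \rho_3\rho_1,\ \rho_1\rho_2).
\]

\begin{lemma}\label{lm:normal}
In the normal form, the $\tau_i$ are a marking of $p$, and
\begin{equation}\label{eq:b}
b_{ij}=\sum_a\frac{R_aK(\tau_j)}{\rho_{ai}\rho_{aj}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $U_{ij}$ be the matrix with columns $\sigma_hv_i\otimes\sigma_hv_j$. Then $P_{ij|kl}=U_{ij}\diag(w)U_{kl}^T$. Adding and subtracting columns gives
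\[
\det U_{ij}=4(\alpha_i^2\alpha_j^2-\beta_i^2\beta_j^2)(\alpha_i^2\beta_j^2-\beta_i^2\alpha_j^2)=[\tau_i,\tau_j].
\]
Next, let $y\in\fs$ have coordinates $u$. The rules for multiplying the $\sigma_a$ give
\[
[v,y\sigma_av]=n_a(\rho_bu_c-\rho_cu_b),\quad
[\sigma_bv,y\sigma_cv]=n_a(\rho_bu_c+\rho_cu_b),\quad
[\sigma_bv,\sigma_cv]=-n_a .
\]
Substituting in $\frac12(p,y_iy_jp)=\sum_{h<k}(T_h,y_iy_jT_k)$ yields \eqref{eq:b}.
\end{proof}

The original coordinates of $p$ are remembered by the matrix $q^\circ=\diag(-1,1)$ in each factor. For any $q=(q_1,\dots,q_4)\in\fs^4$ we put
\[
\theta=w_0w_3\prod_i[v_i,q_iv_i]-w_1w_2\prod_i[\sigma_1v_i,q_i\sigma_1v_i].
\]

\begin{lemma}\label{lm:model}
Take a point of $\cA$ with no zero entries. Let $q_i$ be the conjugate of $q^\circ$ under the change of basis that leads to \eqref{eq:normal}. The point is a parallelogram decomposition if and only if $q_i\perp\sigma_3$ for all $i$. In that case, $T_0\centerdot T_3=T_1\centerdot T_2$ if and only if $\theta=0$.
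\end{lemma}
\begin{proof}
Work in the original basis, and let $y_0,\dots,y_3$ be the affine coordinates of the four points in one factor. The involution $\sigma_3$ exchanges $y_0$ with $y_3$ and $y_1$ with $y_2$. Hence $y_0y_3=y_1y_2$ holds exactly when $\sigma_3$ has the form $y\mapsto\mathrm{const}/y$. This means that $\sigma_3$ is off-diagonal, that is, $\sigma_3\perp q^\circ$.

In that case $v\centerdot\sigma_3v=[v,q^\circ v]\,\zeta$ for all $v$, with a fixed vector $\zeta\neq0$. Apply this to $v_i$ and to $\sigma_1v_i$. Since $\sigma_3\sigma_1=\sigma_2$, we get $T_0\centerdot T_3-T_1\centerdot T_2=\theta\,\zeta_1\otimes\dots\otimes\zeta_4$.
\end{proof}

The four cross ratios of a point of the model can be chosen independently. So a general point of $\cM$ comes from a point of $\cA$ with $q_i\perp\sigma_3$ and $\theta=0$.

\section{Linearizing the model}\label{sec:linear}

In this section $p$ is a marked tensor with $V\neq0$. We write $[ij]=[\tau_i,\tau_j]$, $\lambda_i=\prod_{j\ne i}[ij]$ and $\lambda(\tau)=\prod_i[\tau_i,\tau]$.

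\begin{definition}\label{def:W}
Let $W$ be the space of all $z=(z_1,\dots,z_4)\in\fs^4$ such that, for each $i$, there is a linear map $\ell_i(z,\cdot)\colon\CC^2\to\fs$ with
\[
\ell_i(z,\tau_j)=b_{ij}z_j\qquad\text{for all }j\ne i .
\]
For $z\in W$ put $J_\tau z=([\tau_i,\tau]\,\ell_i(z,\tau))_i$. Let $Q$ and $Q'$ be the symmetric bilinear forms on $\CC^2$ determined by
\begin{equation}\label{eq:Q}
Q(\tau_i,\tau_i)=\det z_i,\qquad Q'(\tau_i,\tau_j)=\langle z_i,b_{ij}z_j\rangle\quad(i\ne j)
\end{equation}
for $i,j\le3$. Write $Q_{ij}=Q(\tau_i,\tau_j)$, and likewise for $Q'$. Define two quartic forms on $W$ by
\[
\Phi=\frac{Q_{11}Q'_{22}-2Q_{12}Q'_{12}+Q_{22}Q'_{11}}{[12]^2},\qquad
\delta=\frac{Q_{12}^2-Q_{11}Q_{22}}{[12]^2}.
\]
\end{definition}

The forms $\Phi$ and $\delta$ are $\SL_2$-invariants of $Q$ and $Q'$, so any other pair of indices gives the same result. When the marking changes by $\tau_i\mapsto s_ig\tau_i$, we identify the two spaces $W$ by $z_i\mapsto s_iz_i$. Then $\ell_i,J,Q,Q'$ change only by the substitution $g$ in $\tau$, while $\Phi$ and $\delta$ do not change.

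Let $\omega$ be the skew-symmetric operator on $\fs^4$ with blocks $[ij]\,b_{ij}$. The linear relation among three vectors of $\CC^2$ shows that $z\in W$ if and only if $(z_j/\lambda_j)_j\in\ker\omega$.

Now suppose that $p$ is in normal form. Since $[ij]=\rho_{ai}\rho_{bj}-\rho_{bi}\rho_{aj}$, formula \eqref{eq:b} gives
\begin{equation}\label{eq:S}
[ij]\,b_{ij}=(S(\tau_i)-S(\tau_j))K(\tau_j),\qquad S(\tau)=-\sum_a\frac{\rho_b}{\rho_a}R_a .
\end{equation}
Therefore
\begin{equation}\label{eq:im}
\im\omega\subset\{(u+S(\tau_i)\psi)_i:u,\psi\in\CC^3\},
\end{equation}
and $\omega$ has rank at most $6$.

The matrix $R_aK(\tau)/\rho_a$ is linear in $\tau$. Hence $S(\tau)K(\tau)$ is quadratic in $\tau$. It also follows that the diagonal $U=\{(u,u,u,u)\}\cong\CC^3$ lies in $W$, with
\begin{equation}\label{eq:l}
\ell_i(u,\tau)=\sum_a\frac{R_aK(\tau)u}{\rho_{ai}\,\rho_a}.
\end{equation}
On $U$, the equations \eqref{eq:Q} hold for all four indices, with
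\[
Q(\tau,\tau)=\sum_au_a^2\rho_b\rho_c,\qquad
Q'(\tau,\tau)=\sum_a\bigl(M_a(\rho_c^2u_b^2+\rho_b^2u_c^2)+2N_a\rho_b\rho_cu_bu_c\bigr).
\]
Consequently
\begin{equation}\label{eq:PhiU}
\Phi|_U=-\sum_a\bigl(2M_au_b^2u_c^2+N_au_bu_c(u_a^2-u_b^2-u_c^2)\bigr).
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $U$. Let $r_a\in\CC^2$ be the point with $(\rho_a,\rho_b,\rho_c)=(0,1,-1)$. Then $[\tau_i,r_a]=\rho_{ai}$, and \eqref{eq:l} gives
\begin{equation}\label{eq:J}
J_{r_a}e_b=-M_ae_b-N_ae_c,\qquad J_{r_a}e_c=N_ae_b+M_ae_c .
\end{equation}

We call $e_3$ the \emph{axis} of the decomposition. It satisfies $\Phi(e_3)=0$, and each of its components is a nonzero multiple of $\sigma_3$. So the parallelogram condition of Lemma~\ref{lm:model} is linear in the axis.

Let $q\in\fs^4$ have nonzero components. Choose a basis $f_i,f_i'$ of $q_i^\perp$ with $f_i\times f_i'=q_i$. Let $B_{ij}$ be the $2\times2$ matrix of the form $\langle\cdot,b_{ij}\cdot\rangle$ in these bases. Let $\epsilon_4$ be the Pfaffian of
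\begin{equation}\label{eq:Omega}
\Omega=\begin{pmatrix}0&-B_{12}&B_{13}\\B_{21}&0&-B_{23}\\-B_{31}&B_{32}&0\end{pmatrix},
\end{equation}
and define $\epsilon_1,\epsilon_2,\epsilon_3$ in the same way, omitting the corresponding index. The Pfaffian $\epsilon_4$ is a polynomial of degree $6$ in $p$, and it is linear in each of $q_1,q_2,q_3$. Each of its terms takes one entry from each of the three blocks above the diagonal. So the Pfaffian of $\omega$ on $q_1^\perp\oplus q_2^\perp\oplus q_3^\perp$ is $\pm[12][23][31]\,\epsilon_4$.

We will evaluate polynomials in $(p,q)$ on a \emph{test family}. Fix the $v_i$ and let the weights $w_h$ in \eqref{eq:normal} be arbitrary. For $\phi\in\CC^3$, define $q_i$ by $\langle q_i,u\rangle=\phi\cdot u$. Then $p$ is linear in $w$, and $q$ is linear in $\phi$. The letter $\kappa$ will denote nonzero constants that depend only on the $v_i$.

\begin{lemma}\label{lm:eps}
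On the test family each $\epsilon_i$ equals $\kappa E$, where $E=\det(R_1\phi,R_2\phi,R_3\phi)$. The polynomials $E\in\CC[w,\phi]$ and $\epsilon_i\in\CC[p,q]$ are irreducible. At every point of $\cA$, the operator $\omega$ has rank $6$.
\end{lemma}
\begin{proof}
By homogeneity we may assume $\prod_hw_h=1$. By \eqref{eq:S}, the Pfaffian of $\omega$ on $q_1^\perp\oplus q_2^\perp\oplus q_3^\perp$ is $\kappa$ times the determinant of the map
\[
(\phi^\perp)^3\to\CC^3\oplus\CC^3,\qquad (u^{(1)},u^{(2)},u^{(3)})\mapsto\sum_{i\le3}\bigl(K(\tau_i)u^{(i)},\,S(\tau_i)K(\tau_i)u^{(i)}\bigr).
\]
Here we use a basis of $\phi^\perp$ with cross product $\phi$. Both $K$ and $SK$ are quadratic in $\tau$. By interpolation, replacing $\tau_1,\tau_2,\tau_3$ by $r_1,r_2,r_3$ changes the determinant by a factor $\kappa$.

At $r_a$ we have $Ku=-u_ae_a$. The vector $\phi_ce_b-\phi_be_c$ goes to $(0,R_a(\phi_ce_b+\phi_be_c))$, and the other basis vector has $u_a=\pm1$. So the matrix is block triangular, and its determinant is, up to sign,
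\begin{equation}\label{eq:E}
\prod_a(M_a\phi_b+N_a\phi_c)+\prod_a(N_a\phi_b+M_a\phi_c)=E .
\end{equation}
In terms of the weights,
\[
E=2\nu_1\nu_2\nu_3\sum_{h=0}^3\gamma_h\prod_{k\ne h}w_k^2,
\]
where $\gamma_0=\prod_a(\phi_b+\phi_c)$ and $\gamma_a=(\phi_b+\phi_c)(\phi_c-\phi_a)(\phi_a-\phi_b)$. The $\gamma_h$ have no common factor. For general $\phi$, the substitution $w_h\mapsto1/w_h$ turns $E$ into a smooth quadric. Hence $E$ is irreducible. A factorization of $\epsilon_i$ would restrict to one of $E$, so $\epsilon_i$ is irreducible too.

Finally, evaluation at the points $(\pm1,\pm1,\pm1)$ shows that the $\gamma_h$ are linearly independent. Thus $E\ne0$ for some $\phi$ whenever $\prod_hw_h\ne0$, and $\omega$ has rank $6$.
\end{proof}

\begin{lemma}\label{lm:finite}
Only finitely many points of $\cA$ with $N_2\ne0$ have a given sum $p$ and a given axis $[e_3]\in\pr(W)$.
\end{lemma}
\begin{proof}
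The roots of the form $Q$ attached to $e_3$ are $r_1$ and $r_2$. This leaves two choices for $[r_2]$. By \eqref{eq:J}, the vectors $e_3$ and $J_{r_2}e_3$ span $\langle e_1,e_3\rangle$. In this plane, $[e_1]$ is singled out by being orthogonal to $e_3$ in every factor.

We now know $\sigma_1,\sigma_2,\sigma_3$ up to sign in each factor. The form $Q$ attached to $e_1$ has roots $r_2$ and $r_3$, so we also know $[r_3]$. The cross ratio of $r_1,r_2,r_3,\tau_i$ gives $(\rho_{1i}:\rho_{2i}:\rho_{3i})$, which leaves finitely many choices for $[v_i]$. The weights are then determined, because the $T_h$ are linearly independent.
\end{proof}

\begin{theorem}\label{thm:quartic}
A general tensor $p$ is the sum of a point of $\cA$. For such $p$, the space $W$ has dimension $6$, the quartic $\{\Phi=0\}\subset\pr(W)$ is irreducible, and the axes of the decompositions of $p$ are dense in it.
\end{theorem}
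\begin{proof}
By Lemma~\ref{lm:eps}, $\dim W=6$ on $\cA$. For $w=(1,1,1,1)$, the quartic \eqref{eq:PhiU} is the Cremona transform of a smooth conic. So $\Phi|_U$, and hence $\Phi$, is irreducible at a general point of $\cA$.

By Lemma~\ref{lm:finite}, the pairs $(p,[e_3])$ form a set of dimension $20$. Its general fiber over $p$ lies in an irreducible variety of dimension $4$. Hence the sums $p$ fill a set of dimension $16$, and the general fiber has dimension $4$.
\end{proof}

\begin{corollary}\label{cor:id}
For general $p$ and all $z,z'\in W$, the following hold.
\begin{enumerate}
\item[(a)] The equations \eqref{eq:Q} hold for all four indices.
\item[(b)] $J_\tau W\subset W$ and $J_\tau^2=4\lambda(\tau)$.
\item[(c)] $\sum_i\lambda_i^{-1}\langle z_i\times z_i',\ell_i(z,\tau)\rangle=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:quartic}, a form of degree at most three on $W$ vanishes if it vanishes on all axes. This proves (a).

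Equality holds in \eqref{eq:im}, so all axes lie in $\im\omega$. They span $W$, and therefore $W=\im\omega$. The vector $J_{\tau_j}z=([ij]b_{ij}z_j)_i$ lies in $\im\omega$. Since $J_\tau$ is quadratic in $\tau$, it preserves $W$.

The vector $J_{\tau_j}z$ depends only on $z_j$, and its $j$th component is zero. So $J_{\tau_j}^2=0$, and $J_\tau^2=\lambda(\tau)C$ for a constant operator $C$. By \eqref{eq:J},
\[
J_{r_1}^2e_3=(M_1^2-N_1^2)e_3=4\lambda(r_1)e_3 .
\]
Thus $C=4$ on all axes, which proves (b).

For (c) we may take $z=e_3$ and $z_i'=u+S(\tau_i)\psi$. By \eqref{eq:l},
\[
\langle z_i\times z_i',\ell_i(z,\tau)\rangle=N_1\rho_2(\tau)\,(K(\tau_i)z_i')_1-N_2\rho_1(\tau)\,(K(\tau_i)z_i')_2 .
\]
This is the value at $\tau_i$ of a quadratic form $f$ that does not depend on $i$. By Lagrange interpolation, $\sum_if(\tau_i)/\lambda_i=0$.
\end{proof}

We now impose the linear conditions. Put $\cK=W\cap\bigoplus_iq_i^\perp$.

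\begin{lemma}\label{lm:line}
If some $\epsilon_i$ is nonzero, then $\cK$ has dimension $2$. It has a basis $z,z'$ with
\begin{equation}\label{eq:basis}
z_i\times z_i'=\pm\lambda_i\epsilon_iq_i\qquad(i=1,\dots,4).
\end{equation}
For general $(p,q)$, the line $\pr(\cK)$ is a general line of $\pr(W)$.
\end{lemma}
\begin{proof}
By continuity $\omega$ has rank at most $6$, so $\dim\cK\ge2$. The skew form that $\omega$ induces on $\bigoplus q_i^\perp$ has rank exactly $6$. Its kernel is therefore $\{(z_j/\lambda_j)_j:z\in\cK\}$.

The Pl\"ucker coordinates of this kernel are, up to sign, the complementary $6\times6$ Pfaffians. The one that belongs to the block $q_i^\perp$ is $\pm V\epsilon_i/\lambda_i$. Multiplying by $\lambda_i^2/V$ gives \eqref{eq:basis}.

If all $\epsilon_i$ are nonzero, then $\cK$ determines the point of $(\pr^2)^4$ given by $q$. Both $(\pr^2)^4$ and the Grassmannian of lines in $\pr(W)$ have dimension $8$, which proves the last claim.
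\end{proof}

It remains to express the condition $\theta=0$ in terms of the axis. Let $p^\vee$ be the tensor such that $(p^\vee,p')=\tr(P_{12|34}^{-1}P'_{12|34})$ for all tensors $p'$. Write $\mathbf q=q_1q_2q_3q_4$, and define a quartic form on $\cK$ by
\begin{equation}\label{eq:Psi}
\Psi=\delta\,(p,\mathbf qp)-\bigl(p^\vee,(Q_{12}-z_1z_2)(Q_{34}-z_3z_4)\,\mathbf qp^\vee\bigr).
\end{equation}
It does not depend on the marking, because $s_1s_2s_3s_4=1$.

\begin{proposition}\label{pr:Psi}
If $p$ is in normal form and $q_i\perp\sigma_3$ for all $i$, then
\[
\Psi(e_3)=\frac{N_1N_2}{4\nu_1\nu_2}\,\theta .
\]
\end{proposition}
\begin{proof}
Fix $x\in\{0,1\}^4$ and put
\[
v_x=\textstyle\prod_iv_{i,x_i},\qquad s=(-1)^{|x|},\qquad A=w_0+sw_3,\qquad B=w_2+sw_1 .
\]
Then $p_x=Av_x+Bv_{\bar x}$. Let $d_{ij}=(v_{i,x_i}v_{j,x_j})^2-(v_{i,\bar x_i}v_{j,\bar x_j})^2$.

The basis dual to the columns of $U_{12}$ is obtained by dividing their entries by $\pm2d_{12}$. The sign is $+$ for $h=0,3$ and $-$ for $h=1,2$. The same holds for $U_{34}$. So the entry of $P_{12|34}^{-T}$ at $x$ is
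\[
\frac{(w_0^{-1}+sw_3^{-1})v_x+(w_2^{-1}+sw_1^{-1})v_{\bar x}}{4d_{12}d_{34}} .
\]
The coordinate $p^\vee_x$ is $s$ times the entry at $\bar x$. Using $\prod_hw_h=1$, we find
\[
Y_x:=4d_{12}d_{34}\,p_x^\vee=w_0w_3Bv_x+w_1w_2Av_{\bar x}.
\]

For $z=e_3$ we have $Q=\rho_1\rho_2$, $\delta=\frac14$ and $z_i=n_{1i}n_{2i}\sigma_3$. The formulas for $n_1,n_2$ show that $Q_{12}-z_1z_2$ is diagonal with entries $-2d_{12}^2$, and similarly for the pair $34$. Since $q_i\perp\sigma_3$, we can write $[y,q_iy']=q_{i0}y_0y_0'+q_{i1}y_1y_1'$. With $q_x=\prod_iq_{i,x_i}$, this gives
\[
\Psi(e_3)=\tfrac14\sum_xq_x(p_x^2-Y_x^2).
\]
Now
\[
p_x^2-Y_x^2=(w_1w_2A^2-w_0w_3B^2)(w_0w_3v_x^2-w_1w_2v_{\bar x}^2).
\]
The first factor equals $(w_0w_1-w_2w_3)(w_0w_2-w_1w_3)=N_1N_2/(\nu_1\nu_2)$ for both values of $s$. The sum over $x$ of $q_x$ times the second factor is $\theta$.
\end{proof}

\section{The defining equation}\label{sec:equation}

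\subsection{The formula}\label{sec:formula}

We first state the result in the original coordinates, without reference to the preceding constructions.

For $i\ne j$, let $p_{ij}^{ab}$ be the $2\times2$ slice of $p$ on which $x_i=a$ and $x_j=b$. Let $B_{ij}$ be the $2\times2$ matrix with entries $\det p_{ij}^{ab}$. Let $C_{ij}$ be the row vector whose entry $b\in\{0,1\}$ is the coefficient of $t$ in $\det(p_{ij}^{0b}+t\,p_{ij}^{1b})$. Let $\epsilon$ be the Pfaffian of the matrix $\Omega$ in \eqref{eq:Omega}.

Put $z_4=(\xi_0,\xi_1)^T$. Define $z_i=(z_{i0},z_{i1})^T$ for $i\le3$ by the linear system with matrix $\Omega$
\begin{equation}\label{eq:system}
\begin{aligned}
B_{13}z_3-B_{12}z_2&=L_1B_{14}z_4,\\
B_{21}z_1-B_{23}z_3&=L_2B_{24}z_4,\\
B_{32}z_2-B_{31}z_1&=L_3B_{34}z_4 .
\end{aligned}
\end{equation}
Set $Q_{ii}=z_{i0}z_{i1}$ and
\[
Q_{12}=\frac{Q_{11}+Q_{22}-L_3^2Q_{44}}{2},\qquad Q_{34}=\frac{Q_{33}-Q_{22}+L_1^2Q_{44}}{2L_1}.
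\]
For $ij=12$ and $ij=34$, let
\[
Z_{ij}=\begin{pmatrix}-z_{i1}z_{j1}&0&0&Q_{ij}\\0&z_{i1}z_{j0}&Q_{ij}&0\\0&Q_{ij}&z_{i0}z_{j1}&0\\Q_{ij}&0&0&-z_{i0}z_{j0}\end{pmatrix}.
\]
With $P=P_{12|34}$, the two binary quartics in $\xi_0,\xi_1$ are
\begin{align*}
\Phi&=-\frac{L_1Q_{11}\,z_2^TB_{23}z_3+L_2Q_{22}\,z_3^TB_{31}z_1+L_3Q_{33}\,z_1^TB_{12}z_2}{L_1L_2L_3},\\
\Psi&=\frac{Q_{12}^2-Q_{11}Q_{22}}{L_3^2}\sum_{x\in\{0,1\}^4}p_xp_{\bar x}-\tr\bigl(P^{-1}Z_{12}P^{-T}Z_{34}\bigr).
\end{align*}
The three bilinear forms, in $(\xi_0,\xi_1)$ and $(1,t)$, are
\[
m_1=C_{12}z_2+(t-L_3)C_{14}z_4,\qquad m_2=C_{21}z_1+tC_{24}z_4,\qquad m_3=C_{31}z_1+tC_{34}z_4 .
\]
Let $\mathbf a,\mathbf b,\mathbf c,\mathbf d\in\CC^3$ be their coefficients of $\xi_0,\xi_1,t\xi_0,t\xi_1$. Their resultant on $\pr^1\times\pr^1$ is
\[
\Res(m_1,m_2,m_3)=\det(\mathbf{a},\mathbf b,\mathbf c)\det(\mathbf b,\mathbf c,\mathbf d)-\det(\mathbf a,\mathbf b,\mathbf d)\det(\mathbf a,\mathbf c,\mathbf d).
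\]

\begin{theorem}\label{thm:main}
The rational function
\[
F=\frac{\epsilon^{15}\,\Res(\Phi,\Psi)}{(L_1L_2L_3)^3\,\Res(m_1,m_2,m_3)}
\]
is a polynomial in the sixteen coordinates $p_x$. It is the irreducible polynomial that defines $\cM$.
\end{theorem}

\begin{theorem}\label{thm:four}
A general tensor has exactly four parallelogram decompositions, up to the eight relabelings that preserve the pairing $\{T_0,T_3\},\{T_1,T_2\}$. They correspond to the four roots of $\Phi$, and they can be computed from $p$ by radicals.
\end{theorem}

The degrees in Theorem~\ref{thm:main} are easy to follow. The vectors $z_1,z_2,z_3$ have degree $4$ in $p$, so $\Phi$ and $\Psi$ have degree $10$. The vectors $\mathbf a,\mathbf b$ have degree $6$, and $\mathbf c,\mathbf d$ have degree $2$. Hence $F$ has degree
\[
15\cdot6+80-36-24=110 .
\]

\begin{example}
The following tensor, in lexicographic order, allows a check of the signs:
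\[
p=(5,1,1,0,\ 9,1,0,-4,\ 4,0,5,9,\ 0,-1,1,1).
\]
It has a decomposition with $T_0\centerdot T_3=T_1\centerdot T_2=0$, and $(L_1,L_2,L_3)=(-1225,1200,25)$. The axis is $z_i=\zeta_i(1,-1)^T$ with $\zeta=(800,-525,5600,3)$. It solves \eqref{eq:system}, which is singular at this special point. At the axis $\Phi=0$, and the two terms of $\Psi$ both equal $7\,350\,000\,000$.
\end{example}

\subsection{Two invariant resultants}

For the proofs we return to a variable $q\in\fs^4$. On $\cK\times\CC^2$ put $m_i=\langle q_i,\ell_i(z,\tau)\rangle$. Using a basis of $\cK$ that satisfies \eqref{eq:basis}, define
\[
\cR=\Res(\Phi,\Psi),\qquad \Delta=\Res(m_1,m_2,m_3)/\epsilon_4^2 .
\]
Up to a sign, which we ignore, these do not depend on the basis or on the marking. They are invariant under $\SL_2^4$.

To compute them, take the standard marking. Then $\lambda_4=-1$ and
\[
\tau_3-\tau_2=L_1\tau_4,\qquad\tau_1-\tau_3=L_2\tau_4,\qquad\tau_2-\tau_1=L_3\tau_4 .
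\]
So the elements of $\cK$ satisfy \eqref{eq:system}, written in the bases $f_i,f_i'$. When $\epsilon_4\neq0$, this system parameterizes $\cK$ by $z_4=\xi_0f_4+\xi_1f_4'$. In the coordinates $\xi$ we get
\begin{equation}\label{eq:coords}
\cR=\epsilon_4^{16}\Res(\Phi,\Psi),\qquad \Delta=\epsilon_4\Res(m_1,m_2,m_3).
\end{equation}
Thus $\cR$ and $\Delta$ are rational functions of $(p,q)$, regular where $V\epsilon_4\ne0$. Their degrees in $p$ are $176$ and $30$. Scaling $q_4$ in \eqref{eq:basis} shows that their degrees in $q_4$ are $20$ and $3$.

At $q_i=q^\circ$, write $z_i=\left(\begin{smallmatrix}0&-z_{i1}\\z_{i0}&0\end{smallmatrix}\right)$. This basis of $(q^\circ)^\perp$ has cross product $-q^\circ/2$, which only affects constant factors. We claim that $B_{ij}$, $Q_{ij}$, $m_i$, $\Phi$ and $\Psi$ become the objects of Section~\ref{sec:formula}.
\begin{itemize}
\item For $B_{ij}$, $Q_{ij}$ and $m_i$, this follows from the definitions, Corollary~\ref{cor:id}(a) and the three relations among the $\tau_i$ above.
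\item For $\Phi$, it is the identity $\sum_{\mathrm{cyc}}[23]Q_{11}Q'_{23}=-[12][23][31]\,\Phi$.
\item For $\Psi$, we have $(p,\mathbf qp)=\sum_x p_xp_{\bar x}$. Passing from $p^\vee$ to $P^{-T}$ replaces the matrix of each form $[\cdot,y\,\cdot]$ by its adjugate. This turns $(Q_{ij}-z_iz_j)q_iq_j$ into $Z_{ij}$.
\end{itemize}
Hence, up to a nonzero constant,
\begin{equation}\label{eq:F}
F=\frac{\cR}{V^3\Delta}\bigg|_{q_1=\dots=q_4=q^\circ}.
\end{equation}

Let $\cI$ be the variety of pairs formed by a point of $\cA$ and a vector $q$ with $q_i\perp\sigma_3$ for all $i$. It is irreducible of dimension $28$, which is also the dimension of the space of pairs $(p,q)$. Theorem~\ref{thm:quartic} and Lemma~\ref{lm:line} therefore give the following.
\begin{quote}
$(*)$ For general $(p,q)$, the form $\Phi|_\cK$ has four distinct roots, and each is an axis. The points of $\cI$ over $(p,q)$ avoid any prescribed proper closed subset of $\cI$.
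\end{quote}

\begin{lemma}\label{lm:sym}
The function $\cR$ is not zero. Up to sign, $\cR$ and $\Delta$ are invariant under permutations of the four factors. They are regular where $V\ne0$.
\end{lemma}
\begin{proof}
By $(*)$ and Proposition~\ref{pr:Psi}, $\Psi$ is nonzero at the roots of $\Phi$ for general $(p,q)$. So $\cR\ne0$.

The form $\Phi$ is symmetric in the four factors by Corollary~\ref{cor:id}(a). The value of $\Psi$ given in Proposition~\ref{pr:Psi} is also symmetric. By $(*)$, using another flattening in \eqref{eq:Psi} changes $\Psi$ only by a multiple of $\Phi$. So $\cR$ is symmetric.

Corollary~\ref{cor:id}(c) and \eqref{eq:basis} give the relation
\begin{equation}\label{eq:rel}
\textstyle\sum_i\pm\epsilon_im_i=0 .
\end{equation}
A linear substitution of three bilinear forms multiplies their resultant by the square of its determinant. So $\Delta$ is symmetric.

Finally, $\epsilon_3$ and $\epsilon_4$ are coprime by Lemma~\ref{lm:eps}. By symmetry, there is no pole along $\epsilon_4=0$.
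\end{proof}

\subsection{Removing the extraneous factors}

\begin{proposition}\label{pr:V}
The functions $\cR$ and $\Delta$ are polynomials. Moreover, $V^4$ divides $\cR$ and $V$ divides $\Delta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:sym}, it suffices to work in the local ring $\cO$ of $\CC[p,q]$ at the prime $(L_3)$. We use the standard marking.

The elements $L_1$, $L_2$ and $\epsilon_4$ are units of $\cO$. So is $\det B_{32}$: at $q^\circ$ it is a quartic with $8$ monomials, whereas $L_3$ has $24$. By \eqref{eq:system}, the $z_i$ are linear forms in $\xi$ with coefficients in $\cO$.

Since $L_3$ divides $\lambda_1$, equation \eqref{eq:basis} shows that the map $\xi\mapsto z_1$ is singular modulo $L_3$. After a change of basis over $\cO$, the entries of $z_1$ lie in the ideal $\fm=(L_3,\xi_0)\subset\cO[\xi_0,\xi_1]$. By the last equation of \eqref{eq:system}, so do the entries of $z_2$.

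The forms $Q$ and $Q'$ can be interpolated from the indices $1,3,4$, so their coefficients lie in $\cO[\xi]$. By \eqref{eq:Q}, we have $Q_{11},Q_{22},Q'_{12}\in\fm^2$ and $Q'_{14}\in\fm$. From $\tau_2=\tau_1+L_3\tau_4$ we obtain
\[
Q_{22}-Q_{11}=L_3(2Q_{14}+L_3Q_{44}),\qquad Q'_{11}=Q'_{12}-L_3Q'_{14}.
\]
Since $\fm^2\cap(L_3)=L_3\fm$, it follows that $Q_{14}\in\fm$ and $Q'_{11}\in\fm^2$. Expanding $\tau_2$ and $\tau_3$ in the basis $\tau_1,\tau_4$ gives $Q_{23}\in\fm$.

Computing $\Phi$ and $\delta$ with the indices $1,4$ shows that both lie in $\fm^2$. We compute $\Psi$ with the flattening $23|14$, whose determinant is a unit. The operators $Q_{23}-z_2z_3$ and $Q_{14}-z_1z_4$ have entries in $\fm$, so $\Psi\in\fm^2$.

In the Sylvester matrix, multiply the two rows $\xi_1^3\Phi$ and $\xi_1^3\Psi$ by $L_3$. The columns of $\xi_1^7$, $\xi_0\xi_1^6$ and $\xi_0^2\xi_1^5$ become divisible by $L_3^3$, $L_3^2$ and $L_3$. Hence $\cR\in L_3^4\,\cO$.

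The forms $m_1,m_2,m_3$ have coefficients in $\cO$. The values $m_1(\tau_2)$, $m_2(\tau_1)$ and $m_3(\tau_1)$ lie in $\fm$. So the three forms have a common zero modulo $L_3$, and $\Delta\in L_3\cO$.
\end{proof}

Put $\Delta_0=\Delta/V$. It has degree $18$ in $p$ and degree $3$ in each $q_i$.

\begin{lemma}\label{lm:test}
On the test family, $\Delta_0=\kappa\,E^2G_1G_2G_3$, where
\[
G_a=N_a(\phi_b^2+\phi_c^2)+2M_a\phi_b\phi_c=\nu_a\bigl(w_bw_c(\phi_b+\phi_c)^2-w_0w_a(\phi_b-\phi_c)^2\bigr).
\]
\end{lemma}
\begin{proof}
Both sides have degree $18$ in $w$, so we may assume $\prod_hw_h=1$. Then $V=\kappa$. If $E\neq0$, then $\cK=\phi^\perp\subset U$. By \eqref{eq:l}, $m_i=\sum_a\mu_a/\rho_{ai}$, where
\[
\mu_a=(R_a\phi)_b\,\rho_cu_b+(R_a\phi)_c\,\rho_bu_c .
\]
The matrix $(1/\rho_{ai})_{a,i\le3}$ is invertible, because the $\rho_b\rho_c$ form a basis of the binary quadrics. By Lemma~\ref{lm:eps} and \eqref{eq:coords},
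\[
\Delta=\kappa E\Res(\mu_1,\mu_2,\mu_3),
\]
where the resultant is taken in a basis of $\phi^\perp$ with cross product $\phi$.

Regard the $M_a$ and $N_a$ as independent variables. The resultant has degree $6$ in them and degree $9$ in $\phi$. These are also the degrees of $EG_1G_2G_3$, a product of four distinct irreducible polynomials. We check that the resultant vanishes with each of them.
\begin{itemize}
\item At $\tau=r_a$ and $u=\phi_ce_b-\phi_be_c$, we have $\mu_b=\mu_c=0$ and $\mu_a=-G_a$.
\item At a general point of $E=0$, there is a vector $\psi$ with nonzero entries such that $\psi\cdot R_a\phi=0$ for all $a$. Choose $\tau\neq0$ with $\sum_a\phi_a\psi_a\rho_a=0$, and put $u_a=\psi_a\rho_a$. Then $u\in\phi^\perp$, and $\mu_a=\rho_b\rho_c\,\psi\cdot R_a\phi=0$.
\end{itemize}

It remains to see that the resultant is not identically zero. Take $N_a=0$, $M_a=1$ and $\phi=(1,1,1)$. The equations become $\rho_cu_b+\rho_bu_c=0$, with $\sum_a u_a=0$. If no $\rho_a$ vanishes, the three ratios $u_a/\rho_a$ are pairwise opposite, so $u=0$. If $\rho_a=0$, the equations give $u_a=0$ and $u_b=u_c$, so again $u=0$.
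\end{proof}

\begin{proposition}\label{pr:irred}
The polynomial $\Delta_0$ is irreducible.
\end{proposition}
\begin{proof}
The polynomials $E,G_1,G_2,G_3$ are distinct and irreducible in $\CC[w,\phi]$, and each involves $\phi$. By Lemma~\ref{lm:test}, every irreducible factor of $\Delta_0$ involves $q$, and at least one is different from all the $\epsilon_i$. We show that there is only one such factor.

Fix a general $p$. Suppose that $\Delta(p,q)=0$ and that all $\epsilon_i$ are nonzero. Then $m_1,m_2,m_3$ have a common zero $(z,\tau)$. By \eqref{eq:rel}, $m_4$ vanishes there too, so $J_\tau z\in\cK$.

We claim that $\lambda(\tau)\ne0$. By \eqref{eq:basis}, a nonzero element of $\cK$ has no zero component. If $\tau$ were proportional to $\tau_i$, then the $i$th component of $J_\tau z$ would vanish, and so $J_\tau z=0$. This means $b_{ji}z_i=0$ for all $j\ne i$. The vector with $z_i$ in position $i$ and zeros elsewhere would then lie in $\cK$, a contradiction.

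By Corollary~\ref{cor:id}(b), the span of $z$ and $J_\tau z$ is stable under $J_\tau$. So $\cK$ contains an eigenvector of $J_\tau$. The two eigenspaces of $J_\tau$ have dimension $3$, since otherwise $\lambda$ would be a constant times the square of $\tr J_\tau$. Hence the triples
\[
(t,y,[z])\quad\text{with}\quad y^2=4\lambda(1,t)\ne0,\qquad J_{(1,t)}z=yz
\]
form a $\pr^2$-bundle over an irreducible curve. Restrict to the triples with all $z_i\ne0$, and add the choice of points $[q_i]\in\pr(z_i^\perp)$. This gives an irreducible variety of dimension $7$. Its image in $(\pr^2)^4$ contains all zeros of $\Delta(p,\cdot)$ outside $\prod_i\epsilon_i=0$.

Thus $\Delta_0$ has exactly one irreducible factor $Y$ other than the $\epsilon_i$. By symmetry, $Y$ involves every $q_i$, and
\[
\Delta_0=\mathrm{const}\cdot Y^k(\epsilon_1\epsilon_2\epsilon_3\epsilon_4)^l .
\]
Comparing degrees in $q_4$ gives $3=k\deg_{q_4}Y+3l$, so $l=0$. The factor $G_1$ in Lemma~\ref{lm:test} is simple, so $k=1$.
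\end{proof}

\begin{proposition}\label{pr:div}
The polynomial $\Delta_0$ divides $\cR$.
\end{proposition}
\begin{proof}
Consider the hypersurface $N_1=0$ in $\cI$, which has dimension $27$. Restrict to the open subset on which $N_2\ne0$, $\epsilon_4\ne0$ and $\Phi|_\cK\not\equiv0$.

This subset is not empty. Indeed, take the test family with $N_1=0$ and $\phi_3=0$, and with the other parameters general. By \eqref{eq:E},
\[
E=M_1N_2\phi_1\phi_2(M_3\phi_1+N_3\phi_2)\ne0 .
\]
Moreover, $\pr(\cK)$ is a general line through $e_3$ in $\pr(U)$, so it is not contained in the curve \eqref{eq:PhiU}.

On this subset $\Phi(e_3)=\Psi(e_3)=0$ by Proposition~\ref{pr:Psi}, so $\cR=0$. By \eqref{eq:J} we also have $J_{r_1}e_3=M_1e_3$. So all $m_i$ vanish at $(e_3,r_1)$, and $\Delta_0=0$.

The map from this subset to the pairs $(p,q)$ has finite fibers. This follows from Lemma~\ref{lm:finite}, since the axis is one of the roots of $\Phi|_\cK$. The image thus has dimension $27$. By Proposition~\ref{pr:irred}, it is dense in $\{\Delta_0=0\}$. Hence $\cR$ vanishes on this hypersurface.
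\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:sym} and Propositions~\ref{pr:V}, \ref{pr:irred} and \ref{pr:div}, the quotient $\cR/(V^4\Delta_0)$ is a nonzero polynomial. Its degree in $p$ is $176-48-18=110$.

The orbit of $(q^\circ,\dots,q^\circ)$ under $\SL_2^4$ and scaling of the four components is dense in $\fs^4$. So a nonzero invariant polynomial, homogeneous in each $q_i$, stays nonzero when we set $q_i=q^\circ$. In particular, $F$ is a nonzero polynomial of degree $110$ by \eqref{eq:F}. Likewise, $\epsilon_4$ and $\Delta_0$ specialize to nonzero polynomials of degrees $6$ and $18$.

By Theorem~\ref{thm:CTY}, none of $V$, $\epsilon_4$ and $\Delta_0$ vanishes identically on $\cM$. Let $p$ be a general point of $\cM$. By Lemma~\ref{lm:model}, it has a decomposition whose axis lies in $\cK$ and which has $\theta=0$. This axis is a common root of $\Phi$ and $\Psi$, by \eqref{eq:PhiU} and Proposition~\ref{pr:Psi}. Hence $\cR=0$ at $p$, and so $F(p)=0$.

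Thus $F$ is a nonzero form of degree $110$ that vanishes on an irreducible hypersurface of degree $110$. It is therefore the defining polynomial of that hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The parallelogram decompositions form an irreducible family of dimension $16$. So for general $p$ they all lie in $\cA$. By invariance, $(*)$ holds for $q_i=q^\circ$ and general $p$. Together with Lemma~\ref{lm:model}, it shows that the axes of the parallelogram decompositions of $p$ are exactly the four roots of $\Phi$.

It remains to recover a decomposition from its axis, which we do by the usual diagonalization of a pencil \cite{LRA}. The axis determines $\sigma_3^{\otimes4}$ up to sign. Let $P'$ be the flattening $12|34$ of
\[
\sigma_3^{\otimes4}p=\frac{w_3}{w_0}T_0+\frac{w_2}{w_1}T_1+\frac{w_1}{w_2}T_2+\frac{w_0}{w_3}T_3 .
\]
The four coefficients are the eigenvalues of $P'P^{-1}$, and they are distinct by $(*)$. Applying the spectral projections to $P$ gives the four tensors $T_h$. Reciprocal eigenvalues give their pairing. So each root comes from exactly one decomposition, up to the eight relabelings. All equations solved along the way have degree at most four.
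\end{proof}

\end{document}
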